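\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\title[Equilibrium measures are topologically Gibbs]{A short proof that
equilibrium measures on subshifts are topologically Gibbs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZD}{{\mathbb{Z}^d}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\SVD}{\mathit{SV}_d}

\begin{document}

\begin{abstract}
Meyerovitch extended the Lanford-Ruelle theorem to arbitrary
$\ZD$-subshifts: equilibrium measures of potentials with $d$-summable
variation are conformal for the topological Gibbs relation.

We give a short, self-contained proof. It consists of one injection
between sets of finite patterns, the inequality $e^{-s}\ge 1-s$, and
Jensen's inequality.
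\end{abstract}

\maketitle

\section{Introduction}

Lanford and Ruelle \cite{LR} showed that on a subshift of finite type,
a measure which maximizes the pressure of a sufficiently regular
potential is a Gibbs measure. This can fail on other subshifts.
Meyerovitch \cite[Theorem 3.1]{M} found a form of the statement which
holds on all of them: the Gibbs condition is imposed only on exchanges
of patterns which are legal in every context. The purpose of this note
is to simplify the proof of his theorem.

The original proof reduces to local potentials by a theorem of Lanford
and Robinson \cite{LRob} on tangent functionals. It then recodes the
subshift, passes to sublattices, and compares entropies relative to a
factor, in the manner of Burton and Steif \cite{BS}. Later proofs come
with generalizations. Barbieri, G\'omez, Marcus and Taati \cite{BGMT}
obtain a version for absolutely summable interactions from a relative
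Lanford-Ruelle theorem. Barbieri and Meyerovitch \cite{BM} work over
sofic groups, treating local potentials first and the others by convex
analysis. Closest to this note are the papers of Garc\'ia-Ramos and
Pavlov \cite{GRP} and of Hedges \cite{H}. They compare the measures of
two cylinders by counting the ways to make many replacements at once,
along a sparse set of sites, in patterns typical for an ergodic measure.

Here only one replacement is made at a time, so overlaps between
replacements never arise. The proof needs no ergodic decomposition,
ergodic theorem or Shannon-McMillan-Breiman theorem, no recoding or
tiling, and no approximation of the potential.

Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:main}
contains the theorem and its proof.

\section{\label{sec:prelim}Preliminaries and definitions}

\subsection{The Gibbs relation}
Let $\Sigma$ be a finite set and $X\subset\Sigma^{\ZD}$ a subshift, that
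is, a nonempty closed set invariant under the shifts $(T^nx)_k=x_{n+k}$.
Write $\|n\|=\max_i|n_i|$ and $B_r=\{n\in\ZD:\|n\|\le r\}$. For a finite
set $F\subset\ZD$ let $L_F=\{x|_F:x\in X\}$, and for $a\in L_F$ let
$[a]=\{x\in X:x|_F=a\}$.

The \emph{Gibbs relation} $\T$ consists of the pairs of points of $X$
which differ in finitely many coordinates. Let $\mathcal{F}(X)$ be the
group of homeomorphisms $\varphi$ of $X$ for which there is an $r$ such
that $\varphi x$ and $x$ agree off $B_r$ for all $x\in X$. By uniform
continuity each such $\varphi$ is described by a finite table, so
$\mathcal{F}(X)$ is countable. Its orbit relation $\T^0\subset\T$ is the
\emph{topological Gibbs relation}.

Let $a,b\in L_F$. For $x\in[a]$, let $\theta x$ be the configuration
equal to $b$ on $F$ and to $x$ elsewhere. If $\theta x\in X$ for every
$x\in[a]$, we say that $a$ is \emph{replaceable} by $b$, and call
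$\theta:[a]\to[b]$ the \emph{replacement map}.

\subsection{Functions with $d$-summable variation}
For $f:X\to\RR$ and finite $\Lambda\subset\ZD$ put
$$S_\Lambda f=\sum_{n\in\Lambda}f\circ T^n,\qquad
v_k(f)=\sup\{|f(x)-f(y)|:\ x|_{B_k}=y|_{B_k}\}.$$
The space $\SVD(X)$ of functions with \emph{$d$-summable variation} is
defined by the condition $\sum_{k\ge1}k^{d-1}v_k(f)<\infty$. Such
functions are continuous. For $f\in\SVD(X)$ and $(x,y)\in\T$ let
\begin{equation}\label{eq:cocycle}
\phi_f(x,y)=\sum_{n\in\ZD}\bigl(f(T^ny)-f(T^nx)\bigr).
\end{equation}
If $x$ and $y$ agree off $B_r$, then each of the $O(j^{d-1})$ terms with
$\|n\|=j>r$ has absolute value at most $v_{j-r-1}(f)$. So for each $r$
the series of absolute values converges uniformly over such pairs. In
particular, $x\mapsto\phi_f(x,\varphi x)$ is continuous for every
$\varphi\in\mathcal{F}(X)$.

\subsection{Conformal and Gibbs measures}
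Let $\mathcal{R}$ be $\T$ or $\T^0$. An \emph{$\mathcal{R}$-holonomy} is
a Borel isomorphism between Borel subsets of $X$ whose graph lies in
$\mathcal{R}$. A Borel probability measure $\mu$ is
\emph{$(\phi_f,\mathcal{R})$-conformal} if
\begin{equation}\label{eq:conformal}
\mu(\varphi A)=\int_A e^{\phi_f(x,\varphi x)}\,d\mu(x)
\end{equation}
for every $\mathcal{R}$-holonomy $\varphi$ and every Borel subset $A$ of
its domain. Equivalently, $\mu$ is $\mathcal{R}$-nonsingular with
Radon-Nikodym cocycle $e^{\phi_f}$. Such a measure is called \emph{Gibbs}
when $\mathcal{R}=\T$, and \emph{topologically Gibbs} when
$\mathcal{R}=\T^0$.

The domain of a $\T^0$-holonomy splits into countably many Borel sets, on
each of which the holonomy agrees with an element of $\mathcal{F}(X)$.
For $\mathcal{R}=\T^0$ it is therefore enough to verify
\eqref{eq:conformal} for $\varphi\in\mathcal{F}(X)$.

\subsection{Pressure and equilibrium}
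For a continuous $f$ and a shift-invariant probability measure $\mu$, let
$$Z_\Lambda(f)=\sum_{w\in L_\Lambda}\max_{[w]}e^{S_\Lambda f},\qquad
H_\Lambda(\mu)=-\sum_{w\in L_\Lambda}\mu[w]\log\mu[w].$$
The \emph{pressure} of $f$ and the \emph{entropy} of $\mu$ are
$$P(f)=\lim_{N\to\infty}\frac{\log Z_{B_N}(f)}{|B_N|},\qquad
h_\mu=\lim_{N\to\infty}\frac{H_{B_N}(\mu)}{|B_N|}.$$
As in \cite{M}, $\mu$ is an \emph{equilibrium measure} for $f$ if
$h_\mu+\int f\,d\mu=P(f)$. By the variational principle \cite{Mi}, this
is the same as maximizing $h_\mu+\int f\,d\mu$, but we do not use that
fact. Our signs are those of \cite{BM,H}; the opposite convention amounts
to replacing $f$ by $-f$.

For any positive weights $W(w)$, $w\in L_\Lambda$, Jensen's inequality
for the logarithm gives
\begin{equation}\label{eq:jensen}
H_\Lambda(\mu)+\sum_w\mu[w]\log W(w)
=\sum_{w:\,\mu[w]>0}\mu[w]\log\frac{W(w)}{\mu[w]}
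\le\log\sum_w W(w).
\end{equation}

\section{\label{sec:main}The Lanford-Ruelle theorem for arbitrary subshifts}

\begin{thm}[Meyerovitch \cite{M}]\label{thm:main}
For every subshift $X\subset\Sigma^{\ZD}$ and every $f\in\SVD(X)$, all
equilibrium measures for $f$ are $(\phi_f,\T^0)$-conformal.
\end{thm}

We deduce the theorem from the following inequality. It is due to
Garc\'ia-Ramos and Pavlov \cite{GRP} for $f=0$, and in general to Hedges
\cite[Theorem 1]{H}, who also derived Theorem \ref{thm:main} from it.
The contribution of this note is its proof, which combines two existing
ideas. Testing an equilibrium measure against a perturbation of the
potential goes back to \cite{LR}. Controlling an exponentially tilted
mean through a single local move is the mechanism of Chatterjee's
concentration inequalities for exchangeable pairs \cite{C}. No result
from these papers is used.

\begin{prop}\label{prop:replace}
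Let $\mu$ be an equilibrium measure for $f\in\SVD(X)$. If $a\in L_F$ is
replaceable by $b\in L_F$, with replacement map $\theta$, then
$$\mu[a]\le\mu[b]\,\sup_{x\in[a]}e^{\phi_f(\theta x,x)}.$$
\end{prop}

\begin{proof}
Fix $c>\sup_{x\in[a]}\phi_f(\theta x,x)$ and put
$$g=1_{[a]}-e^c\,1_{[b]}.$$
It suffices to show that $\int g\,d\mu\le0$. We do this by showing that
a small positive multiple of $g$ can be added to $f$ without increasing
the partition function.

Since $g(T^nx)=g(T^n\theta x)$ unless $n\in F-F$, we have
$|S_Ig(x)-S_Ig(\theta x)|\le|F|^2(1+e^c)$ for every $x\in[a]$ and every
finite $I\subset\ZD$. By the choice of $c$ and the uniform convergence
of \eqref{eq:cocycle}, we can therefore fix a small $t>0$ and a large
$r$, with $F\subset B_r$, such that
\begin{equation}\label{eq:move}
(S_\Lambda f+tS_Ig)(x)\le(S_\Lambda f+tS_Ig)(\theta x)+c
\end{equation}
for all $x\in[a]$, all finite $I$, and all finite $\Lambda\supset B_r$.

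Now take $I=B_N$ and $\Lambda=B_{N+r}$. The function $G=S_Ig$ depends
only on the coordinates in $\Lambda$, so we may also regard it as a
function on $L_\Lambda$. Give each $w\in L_\Lambda$ the weight
$$W(w)=\max_{[w]}e^{S_\Lambda f+tG}.$$

Fix $n\in I$. Let $L^{a,n}$ and $L^{b,n}$ be the sets of patterns in
$L_\Lambda$ which show $a$, respectively $b$, on $n+F\subset\Lambda$.
For $w\in L^{a,n}$, let $w'$ be obtained by overwriting this copy of $a$
with $b$. The map $w\mapsto w'$ is injective. If $x\in[w]$ attains the
maximum defining $W(w)$, then $T^{-n}\theta T^nx$ is a point of $X$
which extends $w'$, so $w'\in L^{b,n}$. Moreover \eqref{eq:move}, applied
to the point $T^nx$ and the sets $I-n$ and $\Lambda-n\supset B_r$, gives
$W(w)\le e^cW(w')$. Hence
$$\sum_{w\in L^{a,n}}W(w)-e^c\sum_{w\in L^{b,n}}W(w)\le0.$$
Summing over $n\in I$, we get $\sum_{w\in L_\Lambda}G(w)W(w)\le0$. Since
$e^{-s}\ge1-s$ for all real $s$,
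$$Z_\Lambda(f)=\sum_wW(w)e^{-tG(w)}
\ge\sum_wW(w)-t\sum_wG(w)W(w)\ge\sum_wW(w).$$

On $[w]$ we have $\log W(w)\ge S_\Lambda f+tG$. So \eqref{eq:jensen} and
the invariance of $\mu$ yield
$$\log Z_\Lambda(f)\ge
H_\Lambda(\mu)+|\Lambda|\int f\,d\mu+t|I|\int g\,d\mu.$$
Divide by $|\Lambda|$ and let $N\to\infty$, keeping $t$ and $r$ fixed.
Then $|I|/|\Lambda|\to1$, and
$$P(f)\ge h_\mu+\int f\,d\mu+t\int g\,d\mu=P(f)+t\int g\,d\mu.$$
Thus $\int g\,d\mu\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu$ be an equilibrium measure for $f$, let
$\varphi\in\mathcal{F}(X)$, and put $\rho(x)=e^{\phi_f(x,\varphi x)}$.
The maps $\varphi$ and $\varphi^{-1}$ are uniformly continuous and change
only a fixed finite set of coordinates. So for all large $m$ they change
nothing off $B_m$, and both $(\varphi x)|_{B_m}$ and
$(\varphi^{-1}x)|_{B_m}$ are determined by $x|_{B_m}$. For each
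$a\in L_{B_m}$ there is then a $b\in L_{B_m}$ such that
$\varphi:[a]\to[b]$ and $\varphi^{-1}:[b]\to[a]$ are replacement maps.
Proposition \ref{prop:replace}, applied to each of the two, gives
$$\mu[a]\,\min_{[a]}\rho\ \le\ \mu(\varphi[a])\ \le\ \mu[a]\,\max_{[a]}\rho.$$
For large $m$, a given clopen set $A$ is a disjoint union of such
cylinders $[a]$. Summing over them,
$$\Bigl|\mu(\varphi A)-\int_A\rho\,d\mu\Bigr|\le v_m(\rho),$$
and $v_m(\rho)\to0$ because $\rho$ is continuous. This proves
\eqref{eq:conformal} for clopen $A$. Both sides of \eqref{eq:conformal}
are finite Borel measures in $A$, so it holds for all Borel sets.
\end{proof}

The classical theorem is a special case:

\begin{cor}[Lanford-Ruelle \cite{LR}]
On a subshift of finite type $X$, all equilibrium measures for
$f\in\SVD(X)$ are Gibbs.
\end{cor}

\begin{proof}
Let $X$ be defined by forbidden patterns of diameter at most $\ell$, and
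let $x,y\in X$ agree off $B_r$. A set of diameter at most $\ell$ either
misses $B_r$ or lies in $B_{r+\ell}$. So the restrictions of $x$ and $y$
to $B_{r+\ell}$ are replaceable by each other. Exchanging them defines an
element of $\mathcal{F}(X)$ which sends $x$ to $y$. Hence $\T=\T^0$, and
Theorem \ref{thm:main} applies.
\end{proof}

\textbf{Remark}: Summable variation entered only through the continuity
of $f$ and the uniform convergence of \eqref{eq:cocycle} over pairs which
agree off a given finite set. Proposition \ref{prop:replace} and Theorem
\ref{thm:main} hold, with the same proofs, for every $f$ with these two
properties.

\end{document}
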